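\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{problemA}{Problem A}
\newtheorem*{problemB}{Problem B}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\F{\mathbb F}\def\A{\mathbb A}
\def\Gm{\mathbb G_m}\def\Ga{\mathbb G_a}\def\Fun{{\F_1}}\def\cG{\mathcal G}
\def\Qb{\overline{\Q}}\def\Fb{\overline{\F}}

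\title{A classification of algebraic groups over the field with one element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lorscheid showed that every split reductive group has a model over $\Fun$, and a canonical model if its Weyl group lifts. We determine all normal separated group schemes of finite type over $\Z$ that have a canonical model. They are built from a finite constant group, a split reductive group and an arbitrary smooth connected unipotent group, subject only to the lifting of the Weyl group. We give a similar classification for all models whose tori form a stratification, and for arbitrary models in the absence of a symplectic quotient. An example shows that this proviso is needed. On the way, we prove that every smooth unipotent group scheme over $\Z$ with connected fibres is an affine space.
\end{abstract}

\section*{Introduction}

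\noindent
Tits suggested that the Weyl group $W$ of a split reductive group $G$ should be the group of points of $G$ over a field $\Fun$ with one element. In \cite{L09}, Lorscheid realized this idea by means of the $\Fun$-schemes of Connes and Consani (\cite{CC09}), which he endowed with weak and strong morphisms. A \emph{model} of $G$ is a group object $\cG$ for the weak morphisms with base extension $G$, and it is \emph{canonical} if its group law is strong. The main result \cite[Thm.\ 7.9]{L09} says that every split reductive group has a model with $\cG(\Fun)\simeq W$, and a canonical one if $W$ lifts to the integral points of the normalizer of a maximal torus. That paper also treats the parabolic subgroups of $\GL(n)$ and successive extensions of $\Ga$.

Later work has produced models of reductive groups in other categories: see \cite{L12} and \cite[Thm.\ 3.8]{L18} for Tits--Weyl models, and \cite{LT} for band schemes. These are existence results for particular classes of groups. To our knowledge, the following problem has not been treated in the framework of \cite{L09}.

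\begin{problemA}
Determine all group schemes that have a model over $\Fun$, and all that have a canonical model.
\end{problemA}

We say that a smooth affine group scheme $G$ over $\Z$ is \emph{of split type} if it is a disjoint union of finitely many translates of its identity component $G^0$, and if $G^0$ is an extension of a split reductive group by a smooth unipotent group with connected fibres. We require neither a Levi subgroup nor a filtration with quotients $\Ga$. Such a group has a split maximal torus $T$, unique up to conjugation. Let $N$ be its normalizer, $C$ its centralizer in $G^0$, and $W=N(\Z)/C(\Z)$. A model is \emph{stratified} if its tori are locally closed subschemes that can be removed one after the other as closed subsets. This is the case for the models obtained from the Bruhat decomposition.

\begin{mainthm}
Let $G$ be a normal (e.g.\ smooth) separated group scheme of finite type over $\Z$.
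\begin{enumerate}
\item $G$ has a canonical model if and only if $G$ is of split type and $N(\Z)\to W$ splits.
\item $G$ has a stratified model if and only if $G$ is of split type and $N(\Z)/T(\Z)\to W$ splits. If $G^0_\Q$ has no quotient $\Sp(2m)$ with $m\geq1$, then the same criterion holds for arbitrary models.
\end{enumerate}
Moreover, $\cG(\Fun)\simeq W$ for every model $\cG$ of $G$.
\end{mainthm}

This is Theorem \ref{main}. It extends Lorscheid's theorem to the largest possible class of normal groups as far as canonical and stratified models are concerned. In particular, his lifting hypothesis is necessary, and the equality $\cG(\Fun)=W$ is forced by the definitions.

The starting point of Tits' analogy is that $\#G(\F_q)$ is a polynomial in $q$. This holds for every \emph{torified} scheme in the sense of \cite{LL}, that is, for every scheme that decomposes into split tori.

\begin{problemB}
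Is every smooth group scheme with connected fibres and a counting polynomial torified?
\end{problemB}

The non-split reductive groups over $\Z$ (see \cite{Gross}) turn out to be counterexamples. We show in Theorem \ref{counting} that, under the same proviso on symplectic quotients, the only obstruction lies at the real place.

Both results depend on the geometry of unipotent group schemes. The question whether these are affine spaces goes back to Weisfeiler and Dolgachev (\cite{WD}). Waterhouse answered it for commutative groups over a discrete valuation ring (\cite{Wat}), by following coordinate systems through a sequence of N\'eron blow-ups. We adopt his strategy. The new ingredient is that the natural coordinate systems of a unipotent group over a perfect field, commutative or not, differ by tame automorphisms.

One might hope to drop the proviso in (2). This is impossible: Example \ref{exotic} is a smooth group with generic fibre $\SL(2)\ltimes\Ga^2$ that has a model and is not of split type. We show that the failure of split type can only occur at the prime $2$, but we do not decide which of these exceptional groups have a (necessarily unstratified) model. We do not treat non-normal groups.

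Section \ref{s1} recalls the definitions. Section \ref{s2} deals with unipotent groups, and section \ref{s3} constructs models for groups of split type. Section \ref{s4} collects what point counts reveal about a group scheme. We solve Problem A, in the sense above, in section \ref{s5}, and Problem B in section \ref{s6}. Section \ref{s7} contains two examples.

\section{Preliminaries on schemes over $\Fun$}\label{s1}

\noindent
In this section, we restate the definitions of \cite{L09} in the form that we need.

An \emph{$\Fun$-scheme} is a triple $(\tilde X,X,e)$, where $\tilde X$ is a scheme over monoids with zero, $X$ is a scheme, and $e:\tilde X_\Z\to X$ is bijective on $k$-points for all fields $k$. For $x\in\tilde X$, let $H_x$ be the unit group of the stalk at $x$, put $D_x=\Spec\Z[H_x]$, and let $1_x$ be the unit section of $D_x$. A $k$-point of $\tilde X_\Z$ is a point $x$ together with a homomorphism $H_x\to k^\times$. Thus $e$ induces morphisms $e:D_x\to X$, which we call the \emph{pieces}, such that
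\[ \coprod_x D_x(k)\ \longrightarrow\ X(k) \]
is bijective for every field $k$. Consequently, the pieces are injective, they induce isomorphisms of residue fields, and their images form a partition of $X$. If all $D_x$ are split tori, we speak of a \emph{torification}. Conversely, every torification defines an $\Fun$-scheme.

\begin{lemma}
If $X$ is of finite type, then $\tilde X$ is finite and every $H_x$ is finitely generated.
\end{lemma}

\begin{proof}
Each $D_x$ has an $\F_2$-point, so $\tilde X$ is finite. The images of the pieces form a finite partition into pro-constructible sets, so they are constructible. Let $A$ be the torsion subgroup of $H_x$. The fraction field of $\Q[H_x/A]$ is a residue field of $X$, hence finitely generated. So $H_x/A\simeq\Z^d$ for some $d$. The constructible set $e(D_x)_\Q$ has only finitely many points of the maximal transcendence degree $d$, and their residue fields are finitely generated. Therefore $A$ has only finitely many characters and is finite.
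\end{proof}

The \emph{rank} $\rk x$ is the rank of $H_x$. The points of minimal rank are the $\Fun$-points of $(\tilde X,X,e)$. Let $\tilde X^{\rk}$ be the disjoint union of the spectra of the monoids $H_x\cup\{0\}$ for these points. A morphism to $(\tilde Y,Y,e)$ is a pair of morphisms $\tilde f:\tilde X^{\rk}\to\tilde Y^{\rk}$ and $f:X\to Y$. It is \emph{weak} if $f$ maps $e(D_x)$ into $e(D_{\tilde f(x)})$ for all $x$ of minimal rank. It is \emph{strong} if $f\circ e=e\circ\tilde f_\Z$. Models and canonical models are defined as in the introduction.

Let $\cG$ be a model of $G$. Its $\Fun$-points form a group $\Gamma$. For every field $k$, the union of the sets $e(D_x(k))$ with $x\in\Gamma$ is a subgroup of $G(k)$, in which these sets multiply according to the law of $\Gamma$. If $\cG$ is canonical, then $x\mapsto e(1_x)$ is a homomorphism $\Gamma\to G(\Z)$, because morphisms that come from monoids preserve unit sections.

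\begin{df}
An $\Fun$-scheme is \emph{stratified} if its pieces are immersions and can be ordered such that the union of the first $j$ of them is closed for every $j$.
\end{df}

For a smooth affine group scheme $G$ over $\Z$, a \emph{maximal torus} is a closed subtorus $T$ that is maximal in every geometric fibre. We always denote its normalizer by $N$ and its centralizer in $G^0$ by $C$, and we put $W=N(\Z)/C(\Z)$. These groups are smooth (\cite[XI, 5.3]{SGA3}). The group $C$ is the open subgroup of $N$ formed by the identity components of the fibres.

The next lemma is the construction of \cite[Thm.\ 7.5]{L09}.

\begin{lemma}\label{construction}
Let $\Gamma$ be a finite group and $T\subset G$ a split torus. Let $n_w\in G(\Z)$, for $w\in\Gamma$, be elements that normalize $T$ and satisfy $n_vn_w\in n_{vw}T(\Z)$. If $G$ has a torification whose tori of minimal dimension are the maps $t\mapsto n_wt$, then this torification underlies a model of $G$. The model is canonical if $w\mapsto n_w$ is a homomorphism.
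\end{lemma}

\begin{proof}
The law $(v,t)(w,t')=(vw,\,n_w^{-1}tn_w\,t')$ makes $\Gamma\times T$ a group, and it is defined over monoids. Together with the law of $G$, it is a weak morphism, and similarly for the unit and the inversion. If $w\mapsto n_w$ is a homomorphism, then so is $(w,t)\mapsto n_wt$, and these morphisms are strong.
\end{proof}

We will use three standard facts.
\begin{itemize}
\item A flat separated group scheme of finite type over $\Z$ with affine generic fibre is affine (Raynaud; see \cite[Prop.\ 3.1]{PY}).
\item A homomorphism from a split torus to a smooth affine $G$ is a closed immersion if it is so over $\Q$. Indeed, its weights in an embedding $G\subset\GL(n)$ generate the character group.
\item A reductive group over $\Z$ with a maximal torus is split, since $\Spec\Z$ is simply connected and $\Pic\Z=0$.
\end{itemize}

\section{Unipotent groups}\label{s2}

\noindent
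By a \emph{unipotent group}, we mean a smooth affine group scheme with connected unipotent fibres. The aim of this section is to show that unipotent groups over $\Z$ are affine spaces.

An automorphism of $\A^n$ is \emph{elementary} if it adds to one coordinate a polynomial in the others. It is \emph{tame} if it is a product of elementary and diagonal automorphisms. Over any field, all automorphisms of $\A^1$ and $\A^2$ are tame, by the theorem of Jung and van der Kulk (\cite{vdK}).

Let $U$ be a unipotent group of dimension $n$ over a perfect field $k$. A \emph{flag} is a chain $U=U_0\supset U_1\supset\dots\supset U_n=1$ of smooth connected subgroups with $\dim U_i=n-i$. Since $U$ is nilpotent and $k$ is perfect, $U_i$ is normal in $U_{i-1}$ with quotient $\Ga$, and every smooth connected subgroup belongs to a flag. The torsor $U_{i-1}\to\Ga$ has a section $s_i$ with $s_i(0)=1$. We call the isomorphism
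\[ \varphi:\A^n\longrightarrow U,\qquad (x_1,\dots,x_n)\longmapsto s_1(x_1)\cdots s_n(x_n) \]
a \emph{flag chart}. The coordinates $x_1,\dots,x_i$ identify $U/U_i$ with $\A^i$. Left translations commute with the right action of $U_{i-1}/U_i=\Ga$ on $U/U_i$. Hence the left translation by $g$ has the triangular form
\begin{equation}\label{triangular} x_i\ \longmapsto\ x_i+P_i(g,x_1,\dots,x_{i-1}) \end{equation}
with regular functions $P_i$.

\begin{lemma}\label{tame}
Any two flag charts of $U$ differ by a tame automorphism.
\end{lemma}

\begin{proof}
We use induction on $n$. Assume first that the two flags share their member $K=U_j$, where $j$ is $1$ or $2$. By induction, we may assume that both charts induce the same chart $\psi$ of $K$. Then $\varphi(x,y)=s(x)\psi(y)$ and $\varphi'(x,y)=s'(x)\psi(y)$, where $s$ and $s'$ induce isomorphisms $\A^j\to U/K$. So $s'(x)=s(\theta(x))\kappa(x)$ for an automorphism $\theta$ of $\A^j$ and a morphism $\kappa:\A^j\to K$. We obtain
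\[ \varphi^{-1}\varphi'(x,y)\ =\ \bigl(\theta(x),\ \psi^{-1}(\kappa(x)\psi(y))\bigr). \]
This is tame by \eqref{triangular} and because $j\leq2$.

If $U_1\neq U_1'$, then the reduced identity component $K$ of $U_1\cap U_1'$ has codimension $2$. Choose one flag chart through $U_1\supset K$ and one through $U_1'\supset K$. Three applications of the first case connect $\varphi$ with $\varphi'$.
\end{proof}

Let $O$ be a principal ideal domain of characteristic $0$ whose residue fields are perfect, and let $U$ be a unipotent group over $O$. We call an isomorphism of schemes $\A^n\to U$ \emph{good} if its reduction modulo each prime element differs from a flag chart by a tame automorphism.

Let $\pi$ be a prime element, $k=O/\pi$, and $H\subset U_k$ a smooth connected subgroup. The \emph{N\'eron blow-up} $U'$ of $U$ along $H$ is obtained by adjoining to the coordinate ring all $f/\pi$ such that $f$ vanishes on $H$. It is a smooth group scheme. A morphism from a flat $O$-scheme to $U$ lifts to $U'$, uniquely, if and only if its reduction factors through $H$ (\cite[\S3.2]{BLR}).

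\begin{lemma}\label{blowup}
Assume that $U$ has a good chart. Then $U'$ is a unipotent group with a good chart. If all $U$-torsors over a flat affine $O$-scheme $B$ are trivial, then so are all $U'$-torsors over $B$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a good chart, and choose a flag of $U_k$ with $H=U_j$. By Lemma \ref{tame}, $\varphi_k$ differs from a chart of this flag by a tame automorphism. Diagonal factors can be absorbed into the flag chart. Elementary factors lift to elementary automorphisms over $O$, and these preserve goodness at all primes. So we may assume that $\varphi_k$ is a chart of this flag, and after a translation that $\varphi(0)=1$.

Write the coordinates as $(x,y)\in\A^j\times\A^{n-j}$, so that $H=\{x=0\}$. Then $U'=\Spec O[\xi,y]$ with $\xi=x/\pi$. This chart is good at all primes other than $\pi$.

The map $U_k'\to H$, $(\xi,y)\mapsto y$, is a homomorphism. Let $M(y)$ be the derivative at the origin of the left translation by $y\in H$ on $U_k/H=\A^j$. It is unitriangular by \eqref{triangular}, and $M(0)=1$. By Taylor expansion in the second factor, the $x$-coordinate of $(\pi\xi',y)\cdot(\pi\xi,0)$ is congruent to $\pi\xi'+\pi M(y)\xi$ modulo $\pi^2$. Hence
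\[ (\xi',y)\cdot(\xi,0)\ =\ (\xi'+M(y)\xi,\ y)\qquad\text{in }U'_k. \]
In particular, the kernel of $U'_k\to H$ is $\Ga^j$, and $U'_k$ is unipotent. The preimage of the flag of $H$, followed by the coordinate flag of $\Ga^j$, is a flag of $U'_k$. With the coordinate axes as sections, its chart has the form $(y,\xi)\mapsto(b(y)+M(y)\xi,\,y)$ for a polynomial map $b$. This is tame, so our chart of $U'$ is good.

Let $P$ be a $U'$-torsor over $B$. A trivialization of the induced $U$-torsor gives an equivariant morphism $f:P\to U$, and thus a morphism $B_k\to U_k/H=\A^j$. This lifts to some $g\in U(B)$, because $B$ is affine and $U=\A^n$. Then $g^{-1}f$ maps $P_k$ into $H$. It lifts to an equivariant morphism $P\to U'$, which trivializes $P$.
\end{proof}

\begin{thm}\label{unipotent}
Let $O$ be a principal ideal domain of characteristic $0$ with perfect residue fields, and $U$ a unipotent group over $O$. Then $U\simeq\A^n$ as a scheme, and every $U$-torsor over a flat affine $O$-scheme is trivial.
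\end{thm}

\begin{proof}
A central series of the generic fibre gives coordinates $x_1,\dots,x_n$ on it, vanishing at the unit, such that $x_i(gh)-x_i(g)-x_i(h)$ is a polynomial in the earlier coordinates of $g$ and $h$. We multiply $x_1,\dots,x_n$ successively by nonzero elements of $O$ such that the $x_i$ become regular on $U$ and these polynomials have coefficients in $O$. Then $U^{(0)}=\Spec O[x_1,\dots,x_n]$ is a successive extension of $\Ga$. Its coordinates form a good chart, and its torsors over affine schemes are trivial. The homomorphism $U\to U^{(0)}$ is generically an isomorphism.

Suppose that $U\to U^{(i)}$ has been constructed. If it is surjective on all closed fibres, then the inclusion of coordinate rings remains injective modulo every prime element, so it is an equality. Otherwise, for some $\pi$, the image of $U_k$ is a smooth connected subgroup of codimension $j>0$. Let $U^{(i+1)}$ be the N\'eron blow-up along this subgroup. The homomorphism lifts to $U\to U^{(i+1)}$, and the nonzero determinant of $\Lie U\to\Lie U^{(i)}$ gets divided by $\pi^j$. So the process stops with $U=U^{(i)}$ (cf.\ \cite{WW}), and Lemma \ref{blowup} yields the claim.
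\end{proof}

\begin{rem}
Not every unipotent group over $\Z$ is a successive extension of $\Ga$. Let $U$ be the blow-up of $\Ga^2$ at $p$ along the curve $(t^p,\,t+t^{p^2})$. No nonzero linear form over $\F_p$ vanishes on this curve. Hence a faithfully flat homomorphism $U\to\Ga$ is given by a primitive integral linear form. This form has degree at least $p$ in $t$, so its kernel is non-reduced or disconnected over $\F_p$.
\end{rem}

\section{Groups of split type}\label{s3}

\noindent
In this section, $G$ is of split type, and $1\to R\to G^0\stackrel{\rho}\to L\to1$ is an extension with $R$ unipotent and $L$ split reductive. We construct torifications and models of $G$.

\begin{prop}\label{torus}
The group $G$ has a split maximal torus $T$, and any two are conjugate under $G^0(\Z)$. The group $N(\Z)$ meets every component of $G$, and $(N(\Z)\cap G^0(\Z))/C(\Z)$ is the Weyl group of $L$.
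\end{prop}

\begin{proof}
Let $T_L$ be a split maximal torus of $L$. The homomorphic sections of $\rho^{-1}(T_L)\to T_L$ are represented by a smooth separated scheme $Y$ (\cite[XI, 4.2]{SGA3}). For a perfect field $K$, the set $Y(K)$ is a single nonempty $R(K)$-orbit (\cite[19.2]{Borel}). In particular, $Y(\Z_p)\neq\emptyset$ by Hensel's lemma.

A point $y\in Y(\Q)$ is integral outside a finite set $S$ of primes. For $p\in S$, choose $u_p\in R(\Q_p)$ with $u_py\in Y(\Z_p)$. Since $R\simeq\A^n$, there is a $u\in R(\Z[1/S])$ that lies in the open set $R(\Z_p)u_p$ for all $p\in S$. Then $uy\in Y(\Z)$, and its image is a split maximal torus $T$.

The transporter in $R$ between two lifts of $T_L$ is a torsor under the unipotent group $R\cap C$. By Theorem \ref{unipotent}, the two lifts are conjugate under $R(\Z)$, and moreover $G^0(\Z)\to L(\Z)$ is surjective. Two split maximal tori of $L$ are conjugate under $L(\Z)$, because torsors over $\Z$ under a constant group or a split torus are trivial. This proves the conjugacy.

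It follows that each $g\in G(\Z)$ can be moved into $N(\Z)$ by an element of $G^0(\Z)$, and by an element of $R(\Z)$ if $g\in G^0(\Z)$ and $\rho(g)$ normalizes $T_L$. Since $N\cap\rho^{-1}(T_L)=C$, the remaining claims follow.
\end{proof}

\begin{thm}\label{existence}
For every system of representatives $n_w\in N(\Z)$ of $W$, there is a stratified torification of $G$ whose tori of minimal dimension are the cosets $n_wT$. Consequently, $G$ has a stratified model if $N(\Z)/T(\Z)\to W$ splits, and a stratified canonical model if $N(\Z)\to W$ splits.
\end{thm}

\begin{proof}
By Proposition \ref{torus}, we can translate each component to $G^0$ by an element of $N(\Z)$. So we may assume that $G=G^0$. We identify $T$ with $T_L$.

The group $L$ is decomposed into Bruhat cells $L_w\simeq T\times\A^{d_w}$ (\cite[XXII, 5.7.4]{SGA3}), where $(t,0)$ corresponds to $\rho(n_wt)$. By Theorem \ref{unipotent}, $\rho$ has a section $s$ over $L_w$. After replacing $s(t,z)$ by $s(t,z)s(t,0)^{-1}n_wt$, we have $s(t,0)=n_wt$. Choose $R\simeq\A^n$ such that the unit is the origin. We obtain
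\[ \rho^{-1}(L_w)\ \simeq\ T\times\A^{d_w+n}, \]
with $T\times\{0\}$ corresponding to $n_wT$. Decompose the affine space into its coordinate tori. Ordering the resulting tori first by the length of $w$ and then by dimension shows that the torification is stratified. The last assertion follows from Lemma \ref{construction}.
\end{proof}

\section{Point counts and the unipotent radical}\label{s4}

\noindent
We turn to the converse direction. This section shows that polynomial point counts force a group scheme to be close to split type.

\begin{lemma}\label{count}
Let $H$ be a smooth group of finite type and of dimension $n$ over $\F_p$. Assume that there is a polynomial $P$ with $\#H(\F_q)=P(q)$ for all powers $q$ of some power $q_0$ of $p$. Then $H$ is affine, and
\[ P(q)\ =\ c\,q^n\prod_{i=1}^r(1-q^{-d_i}). \]
Here $c$ is the number of components of $H_{\Fb_p}$, $r$ is its rank, and the $d_i$ are the degrees of the Weyl group of $H^0_{\Fb_p}$ acting on the character group of a maximal torus.
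\end{lemma}

\begin{proof}
The group $H^0$ is an extension of an abelian variety, say of dimension $g$, by a connected affine group. Enlarge $q_0$ such that all components are defined over $\F_{q_0}$ and the reductive quotient is split. By Lang's theorem and the order formula for split reductive groups, we have for $q=q_0^m$
\[ P(q)\ =\ c\,\prod_{j=1}^{2g}(1-\alpha_j^m)\cdot q^{n-g}\prod_{i=1}^r(1-q^{-d_i}),\qquad |\alpha_j|=q_0^{1/2}. \]
The functions $m\mapsto\alpha^m$ are linearly independent, so this is an identity in the group ring of $\mathbb C^\times$. Applying $\alpha\mapsto|\alpha|$, we see that $(1-t)^{2g}$ times a nonzero even Laurent polynomial in $t$ equals $P(t^2)$. Hence $g=0$.
\end{proof}

The polynomial $P$ vanishes at $1$ to order $r$, and the first nonzero coefficient of its expansion in $q-1$ is $c\prod d_i$, where $\prod d_i$ is the order of the Weyl group. It also determines the $d_i$, and thus the dimension $\sum(2d_i-1)$ of the reductive quotient. For a smooth group scheme of finite type over $\Z$, these invariants and the property of being affine are the same for $\Qb$ and for almost all $\Fb_p$, by spreading out.

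\begin{prop}\label{radical}
Let $G$ be smooth and affine over $\Z$ with connected fibres. Assume that the maximal reductive quotients of all geometric fibres have the same dimension. Let $R$ be the closure of the unipotent radical of $G_\Q$. Then $L=G/R$ is reductive, and one of the following holds.
\begin{enumerate}
\item[(a)] $R$ is a unipotent group, i.e.\ it is smooth with connected fibres.
\item[(b)] $R$ is a unipotent group over $\Z[1/2]$, the group $L_{\Fb_2}$ has a direct factor $\Sp(2m)$ with $m\geq1$, and $\#\Pic G_{\Fb_2}>\#\Pic G_{\Qb}$.
\end{enumerate}
\end{prop}

\begin{proof}
The subgroup $R$ is flat and normal. The quotient $L$ is a flat separated group scheme of finite type (\cite[Thm.\ 4.C]{An}) with smooth connected fibres. So it is smooth and affine.

In an embedding $G\subset\GL(n)$, the group $R_\Q$ stabilizes a complete flag. Thus $R$ consists of unitriangular matrices for a suitable basis of $\Z^n$. Let $k=\Fb_p$. The reduced identity component of $R_k$ is then contained in the unipotent radical $R_u(G_k)$, and the two groups have the same dimension by hypothesis. So they are equal, and
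\[ \phi:\ G_k/R_u(G_k)\ \longrightarrow\ L_k \]
is an isogeny whose kernel is a unipotent group scheme. In particular, $L$ is reductive. We have $R_k=R_u(G_k)$ if and only if $\phi$ is an isomorphism.

By \cite[Lemma 2.2]{PY}, the restriction of such an isogeny to an almost simple factor is an isomorphism, unless $p=2$ and it is the isogeny $\SO(2m+1)\to\Sp(2m)$. The adjoint group $\SO(2m+1)$ is a direct factor, and $\phi$ is an isomorphism on a maximal torus. Hence $\phi$ is the product of an isomorphism with $\ell\geq0$ of these special isogenies. If $\ell=0$ for $p=2$, we are in case (a).

The Picard group of a connected affine group over an algebraically closed field is that of its reductive quotient. It is finite and depends only on the root datum, with order $2$ for $\SO(2m+1)$ and order $1$ for $\Sp(2m)$ (\cite{FI}). So $\#\Pic G_{\Fb_2}=2^\ell\,\#\Pic G_{\Qb}$, which gives (b) if $\ell>0$.
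\end{proof}

\begin{lemma}\label{picard}
Let $G$ be smooth over $\Z$ with geometrically irreducible fibres. If $G$ has a stratified torification, then $\Pic G_{\Fb_p}\simeq\Pic G_{\Qb}$ for all $p$.
\end{lemma}

\begin{proof}
There is exactly one torus $\Theta$ of maximal dimension, and it is open. Let $\Theta_1,\dots,\Theta_m$ be the tori of codimension $1$, in the given order. For $K=\Qb$ or $\Fb_p$, the prime divisors of $G_K$ outside $\Theta_K$ are the closures of the $(\Theta_i)_K$. So $\Pic G_K$ is the cokernel of the divisor map from the characters of $\Theta$ to $\Z^m$.

On $G$, the divisor of a character is a combination of the closures $Z_i$ of the $\Theta_i$. The restriction of $Z_i$ to $G_K$ involves only those $\Theta_j$ with $j\leq i$. It contains $\Theta_i$ with multiplicity $1$, since $\Theta_i$ is smooth and open in $Z_i$. Thus the two divisor maps differ by a unitriangular matrix.
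\end{proof}

\section{Algebraic groups over $\Fun$}\label{s5}

\noindent
In this section, we recover the maximal torus and the Weyl group from an arbitrary model, and deduce the classification.

\begin{prop}\label{structure}
Let $G$ be a normal separated group scheme of finite type over $\Z$ with a model $\cG$. Put $\Gamma=\cG(\Fun)$ and $n_x=e(1_x)$.
\begin{enumerate}
\item $G$ is smooth and affine, and it is a disjoint union of translates of $G^0$.
\item $G$ has a split maximal torus $T$ such that $t\mapsto n_x^{-1}e(t)$ is an isomorphism of tori $D_x\to T$ for every $x\in\Gamma$.
\item The map $x\mapsto n_x$ induces an isomorphism $\Gamma\to W$ and a homomorphism $\Gamma\to N(\Z)/T(\Z)$.
\item All pieces are split tori, and $G^0$ satisfies the hypothesis of Proposition \ref{radical}.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Smoothness.} Every point of $G$ lies in the image of a flat $\Z$-scheme, and $G$ is reduced. So $G$ is flat. Let $n=\dim G_\Q$. Some $D_x$ has rank $n$, and its subtorus $\Gm^n$ maps injectively and birationally to a component of $G$. As $G$ is normal, this map is an open immersion by Zariski's main theorem. Thus every fibre of $G$ is a group with a smooth point, and $G$ is smooth.

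\emph{Counting.} Let $a_x$ be the order of the torsion subgroup of $H_x$, and $a_{x,p}$ its part prime to $p$. Put $a_{x,0}=a_x$. For all powers $q$ of a suitable power of $p$, we have
\[ \#G(\F_q)\ =\ P_p(q)\ :=\ \sum_x a_{x,p}(q-1)^{\rk x}. \]
Let $c_p$ be the number of components of the geometric fibre in characteristic $p\geq0$, and $w_p$ the order of the Weyl group of its identity component. By Lemma \ref{count}, all fibres are affine, so $G$ is affine. Moreover, all geometric fibres have rank $r=\min\rk x$, and
\begin{equation}\label{cw} c_p=\sum_{\rk x=n}a_{x,p}\ \leq\ c_0,\qquad\qquad c_pw_p=\sum_{x\in\Gamma}a_{x,p}. \end{equation}

\emph{The torus.} The image $\Lambda$ of $\coprod_{x\in\Gamma}D_x(\Qb)$ is a constructible, hence closed, subgroup of $G_{\Qb}$. The bijection $\coprod_{x\in\Gamma}(D_x)_{\Qb}\to\Lambda$ is an isomorphism of varieties, by Zariski's main theorem in characteristic $0$.

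The component that maps onto $\Lambda^0$ contains the rational point $e^{-1}(1)$. It therefore corresponds to a character of the torsion subgroup of $H_x$ with values $\pm1$, and it extends to a morphism $j:\Gm^r\to D_x\to G$ over $\Z$. Replace $j$ by $j(1)^{-1}j$. By Rosenlicht's theorem, a morphism from a connected group to a torus that preserves the unit is a homomorphism. Applied to $j_{\Qb}^{-1}$, this shows that $j$ is a homomorphism. Hence $j$ is a closed immersion onto a torus $T$ with $T_{\Qb}=\Lambda^0$, and $T$ is maximal since it has dimension $r$.

\emph{The Weyl group.} We have $\Lambda\subset N_{\Qb}$, so $e(D_x)\subset N$ for $x\in\Gamma$ by flatness. The unipotent group $(C/T)_{\Qb}$ has no nontrivial finite subgroup. Therefore distinct components of $\Lambda$ lie in distinct components of $N_{\Qb}$.

Suppose that a prime $p$ divides $a_x$ for some $x\in\Gamma$. A character of order $p$ defines a non-identity component of $(D_x)_{\Qb}$ whose closure meets the section $1_x$ in characteristic $p$. The open set $e^{-1}(n_xC)$ contains $1_x$, so it meets this component as well as the identity component. This is a contradiction. So $D_x$ is a torus, and $e$ maps it to $n_xT$, isomorphically over $\Qb$. A morphism of split tori over $\Z$ that preserves the unit is given by an integer matrix. This proves (2).

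The open subschemes $n_xC$ of $N$ are disjoint, since their generic fibres are. The geometric fibres of $N$ have $c_pw_p$ components, and this number is $\#\Gamma$ by \eqref{cw}. Thus $N=\coprod_{x\in\Gamma}n_xC$. Since the group law is a weak morphism, $n_xn_y\in n_{xy}T(\Z)$. This proves (3).

\emph{The fibres.} The group $N$ meets every component of $G_{\Qb}$, so we can choose $c_0$ of the $n_x$ that represent these components. The corresponding open subschemes $n_xG^0$ are disjoint. They cover $G$ because $c_p\leq c_0$. This proves (1).

Now the Weyl groups of all geometric fibres of $G^0$ are one and the same group of automorphisms of $T$, namely the one given by the $n_x\in G^0(\Z)$. So the degrees $d_i$ do not depend on $p$, and neither does $P_p$. Comparing coefficients gives $a_{x,p}=a_x$ for all $x$ and $p$, that is, $a_x=1$. This proves (4).
\end{proof}

\begin{thm}\label{main}
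Let $G$ be a normal separated group scheme of finite type over $\Z$.
\begin{enumerate}
\item $G$ has a canonical model if and only if $G$ is of split type and $N(\Z)\to W$ splits.
\item $G$ has a stratified model if and only if $G$ is of split type and $N(\Z)/T(\Z)\to W$ splits. If $G^0_\Q$ has no quotient $\Sp(2m)$ with $m\geq1$, then the same criterion holds for arbitrary models.
\item Every model $\cG$ of $G$ satisfies $\cG(\Fun)\simeq W$.
\end{enumerate}
\end{thm}

\begin{proof}
The criteria do not depend on the choice of $T$, by Proposition \ref{torus}. They are sufficient by Theorem \ref{existence}.

Let $\cG$ be a model. Proposition \ref{structure} gives (3) and a splitting of $N(\Z)/T(\Z)\to W$. If $\cG$ is canonical, then $x\mapsto n_x$ even splits $N(\Z)\to W$. Apply Proposition \ref{radical} to $G^0$. The image of $T$ in $L$ is a maximal torus, so $L$ is split. In case (a), $G$ is therefore of split type.

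It remains to exclude case (b), in which $\Sp(2m)$ is a direct factor of $L$ over $\Z$. This is immediate if $G^0_\Q$ has no such quotient. If $\cG$ is stratified, then Lemma \ref{picard} excludes it. Finally, let $\cG$ be canonical. Then the reflection in a long root of $\Sp(2m)$ lifts to an involution in $N(\Z)\cap G^0(\Z)$. Its image in $\Sp(2m,\Z)$ interchanges the two weight lines of a hyperbolic plane. So it acts on this plane by $\pm\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, whose square is $-1$. This is a contradiction.
\end{proof}

\begin{cor}
Let $G$ be of split type. The canonical models of $G$, up to strong isomorphism of group objects, correspond bijectively to the splittings of $N(\Z)\to W$, up to automorphisms of $G$ that preserve $T$.
\end{cor}

\begin{proof}
After conjugation, every canonical model has $T$ as its torus. It yields the splitting $x\mapsto n_x$, and every splitting occurs. A strong isomorphism preserves the torus and the sections $n_x$. Conversely, an automorphism of $G$ that preserves $T$ and matches two splittings induces isomorphisms of tori $D_x\to D_{x'}$, by Proposition \ref{structure} (2). These are defined over monoids and give a strong isomorphism.
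\end{proof}

\begin{cor}
A reductive group over $\Z$ has a model if and only if it is split. A split almost simple group has a canonical model if and only if it is one of the groups $\SL(n)/\mu_d$ with $n/d$ odd, $\SO(n)$, $\mathrm{PSO}(2n)$ and $G_2$.
\end{cor}

\begin{proof}
The first claim follows from Proposition \ref{structure} and Theorem \ref{existence}. By \cite[\S4]{AH}, which completes \cite{CWW}, the Weyl group lifts over $\mathbb C$ exactly for the listed groups. We have to show that it lifts over $\Z$ in these cases.

Permutation matrices give a lift for $\mathrm{PGL}(n)$, and an isogeny of odd degree is bijective on $N(\Z)$. Permutations of a hyperbolic basis, multiplied by their determinant if $n$ is odd, give a lift for $\SO(n)$, and hence for its adjoint group. For $G_2$, the normal subgroup of order $3$ of $W$ has no nonzero fixed vector in $T(\Z)\simeq\F_2^2$. So $H^2(W,T(\Z))=0$.
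\end{proof}

\section{Groups with a counting polynomial}\label{s6}

\noindent
We now ignore the group law over $\Fun$ and address Problem B.

\begin{thm}\label{counting}
Let $G$ be a smooth separated group scheme of finite type over $\Z$ with connected fibres. Consider the following conditions.
\begin{enumerate}
\item $G$ is of split type.
\item $G$ has a stratified torification.
\item $G$ has a torification.
\item $\#G(\F_q)$ is a polynomial in $q$, and $G_\R$ has a split maximal torus.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Rightarrow(3)\Rightarrow(4)$. All four conditions are equivalent if $G_\Q$ has no quotient $\Sp(2m)$ with $m\geq1$.
\end{thm}

\begin{proof}
Theorem \ref{existence} shows $(1)\Rightarrow(2)$, and $(2)\Rightarrow(3)$ is trivial.

Assume (3). Then $G$ has a counting polynomial $P$. By Lemma \ref{count}, $G$ is affine and $P$ vanishes at $1$ to the order $r$, the rank of $G_{\Qb}$. We use the virtual Poincar\'e polynomial $\beta$ of \cite{MP}. This is a ring homomorphism from the Grothendieck ring of real algebraic varieties to $\Z[u]$ that sends a compact nonsingular variety to its Poincar\'e polynomial modulo $2$. In particular, $\beta(\R)=u$. Over $\R$, the torification is a piecewise isomorphism, so $\beta(G(\R))=P(u)$.

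Let $S$ be a maximal split torus of the reductive quotient of $G_\R$, and $Z$ its centralizer there. The relative Bruhat decomposition writes $G(\R)$ as a finite disjoint union of varieties $Z(\R)\times\R^d$. The $S$-torsor $Z\to Z/S$ is Zariski locally trivial, and $(Z/S)(\R)$ is compact and nonsingular. Hence
\[ P(u)\ =\ (u-1)^{\dim S}\ \beta\bigl((Z/S)(\R)\bigr)\ \sum u^d, \]
where the last two factors are positive at $u=1$. So $\dim S=r$, which proves (4).

Assume (4). By Lemma \ref{count}, Proposition \ref{radical} applies to $G$. The smooth projective scheme of Borel subgroups of $L$ has a real point. It has points over every $\Q_p$, by Lang's theorem and Hensel's lemma. By the Hasse principle for projective homogeneous varieties (\cite{Harder}), it has a rational point, and hence an integral one. A Borel subgroup over $\Z$ contains a maximal torus (\cite[XXVI, 2.3]{SGA3}), so $L$ is split. Thus (1) holds unless we are in case (b). This case is excluded by the absence of symplectic quotients, and also by (2), in view of Lemma \ref{picard}.
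\end{proof}

\section{Two examples}\label{s7}

\noindent
In this last section, we show that neither the splitting condition nor the proviso can be removed from Theorem \ref{main} (2). N\'eron blow-ups are taken at the prime $2$.

\begin{ex}[A connected torified group without a model]
Let $a,b,c,d$ be the matrix entries on $\SL(2)$, and put $f=ab$, $f'=cd$ and $h=ad+bc$. Then $h^2=1+4ff'$. The lattice $V\subset\Z[\SL(2)]$ with basis $1,\ ff',\ f^2,\ f'^2,\ fh,\ f'h$ is stable under left translation, and $V/2V$ embeds into $\F_2[\SL(2)]$. Substituting $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ into the function $bc$ changes it by
\[ \alpha\gamma f+\beta\delta f'+\beta\gamma h\ \equiv\ \alpha\gamma\, fh+\beta\delta\, f'h+\beta\gamma\pmod2. \]
So $\kappa(g)=g\cdot(bc)-bc$ is a cocycle of $\SL(2)_{\F_2}$ with values in $V/2V$. It vanishes on the diagonal torus $T$ and equals $1$ on the antidiagonal matrices.

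Let $G$ be the blow-up of $V\rtimes\SL(2)$ along the graph of $\kappa$. It is an extension of $\SL(2)$ by the vector group $2V$, so it is of split type and torified. An element of $N(\Z)$ outside $C(\Z)$ is a pair $(v,n)$, where $n$ is antidiagonal, $v\in V^T=\Z\oplus\Z ff'$ and $v\equiv1\pmod 2$. Since $n$ fixes $V^T$, the square of this element is $(2v,-1)\notin T(\Z)$. The criterion of Theorem \ref{main} (2) fails. As $G$ falls under case (a) of Proposition \ref{radical}, the proof of that theorem shows that $G$ has no model at all.
\end{ex}

\begin{ex}[A model of a group that is not of split type]\label{exotic}
Let $E_0\simeq\SL(2)\ltimes\Ga^2$ be the group of matrices
\[ \begin{pmatrix}a&b&0\\c&d&0\\v&w&1\end{pmatrix},\qquad ad-bc=1. \]
Over $\F_2$, the stabilizer of the quadratic form $x_1x_2+x_3^2$ is the subgroup $\SO(3)$ given by $v^2=ac$ and $w^2=bd$. Let $E$ be the blow-up of $E_0$ along this subgroup. It is smooth and affine with connected fibres. Its reductive quotient is $\SL(2)$ over $\Q$ and $\SO(3)$ over $\F_2$, so $E$ is not of split type.

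The group $E$ contains the diagonal torus $T$ of $\SL(2)$ and the matrix $n=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The function $u=aw-bv$ is invariant under right multiplication by $T$ and by $n$. The slice $\Omega=\{a=1\}$ of $E$ is a $4$-dimensional affine space with coordinates
\[ v,\qquad y=(v^2-c)/2,\qquad u,\qquad z=(b-u^2)/2, \]
because $w^2-bd=(u^2-b)+2ubv+b^2(v^2-c)$ if $a=1$.

The slice $\{v=1,\ u\text{ invertible}\}$ of $E_0$ is $\Gm\times\A^3$, with coordinates $u$, $a$, $w$ and $s=cw-d$. Its automorphism $a\mapsto a+2/u$, which fixes $u$, $w$ and $s$, is the identity modulo $2$. So it lifts to the corresponding slice of $E$. There it maps the locus where $a$ is invertible onto the locus $Z_1$ where $au-2$ is invertible. Scaling by $T$ identifies the former locus with $\Omega\cap\{uv\text{ invertible}\}$. Hence $Z_1\simeq\Gm^2\times\A^2$, and $Z_1T$ is the open subscheme of $E$ on which $uv(au-2v)$ is invertible. We define further
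\begin{align*}
Z_2&=\Omega\cap\{u=2v,\ v(zv-2)\text{ invertible}\}&&\simeq\ \Gm^2\times\A^1,\\
Z_3&=\Omega\cap\{u=2v,\ zv=2,\ z\text{ invertible}\}&&\simeq\ \Gm\times\A^1,\\
Z_4&=\Omega\cap\{v=0,\ u\text{ invertible}\}&&\simeq\ \Gm\times\A^2,\\
Z_5&=\Omega\cap\{u=z=0\}&&\simeq\ \A^2,\\
Z_6&=(\Omega\cap\{u=0\})\cdot n&&\simeq\ \A^3.
\end{align*}
Note that $Z_6T=\{u=0,\ b\text{ invertible}\}$. We claim that the subschemes $Z_iT\simeq Z_i\times T$ partition $E(k)$ for every field $k$.

Let $2\neq0$ in $k$. A point with $uv\neq0$ lies in $Z_1T$ if $au\neq2v$. Otherwise $a\neq0$, and it lies in exactly one of $Z_2T$ and $Z_3T$. A point with $v=0$ and $u\neq0$ has $a\neq0$ and lies in $Z_4T$. A point with $u=0$ lies in $Z_6T$ if $b\neq0$. If $b=0$, then $a\neq0$, and it lies in $Z_5T$.

Let $2=0$ in $k$. If $a=0$, then $v=u=0$ and $b\neq0$. As $b=u^2$ on $\Omega(k)$, the set $Z_6T$ is exactly $\{a=0\}$. On $\Omega(k)$, the remaining five sets are given, in this order, by
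\[ uv\neq0,\qquad u=0\neq zv,\qquad u=v=0\neq z,\qquad v=0\neq u,\qquad u=z=0. \]
This proves the claim.

Decomposing the affine spaces into coordinate tori yields a torification of $E$. Its tori of minimal dimension come from the origins of $Z_5$ and $Z_6$, so they are $T$ and $nT$. By Lemma \ref{construction}, $E$ has a model, whose group of $\Fun$-points is $\Z/2$. By Theorem \ref{main}, no model of $E$ is stratified or canonical.
\end{ex}

\end{document}
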